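\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Fuzzy Projective Manifolds and Hermitian Yang--Mills\\[4pt] Connections from the GRVV Algebra}

\vspace{1cm}
{\bf ABSTRACT}
\end{center}

\noindent
Nastase and Papageorgakis showed that the GRVV algebra, the cubic vacuum equation of the mass-deformed ABJM model, is equivalent to the usual fuzzy 2-sphere. We extend this equivalence to every projective manifold. Each smooth $X\subset\CP^{n-1}$ with a stable vector bundle gives a sequence of exact irreducible solutions of the same equation with $n$ generators. These agree with the Berezin--Toeplitz quantisation of $X$ to all orders, in operator norm. The equation contains no information about $X$, yet it selects the Hermitian Yang--Mills connection on the bundle. For pure spinor varieties the generators are fuzzy Killing spinors on $S^{2m}$. We also diagonalise the gauge field fluctuations around arbitrary direct sums of these solutions, and prove that their masses converge to the non-abelian Kaluza--Klein tower on $X$.

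\tableofcontents

\section{Introduction}

The mass deformation \cite{HLLLP,GRVV} of the ABJM model \cite{ABJM} has vacua described by a pair of bifundamental matrices obeying a cubic equation, the GRVV algebra \cite{GRVV,Terashima}. These vacua are fuzzy 2-spheres \cite{NPR}. Nastase and Papageorgakis \cite{NP} showed that the bifundamental and the adjoint, $\mathrm{SU}(2)$, descriptions of this sphere are equivalent. They identified the generators with fuzzy Killing spinors and derived a D4-brane action on $S^2$ for the fluctuations. The non-abelian action was studied in \cite{Gustavsson,LNP} and the masses of charged excitations in \cite{CKK}. All of this work concerns $S^2$. It was proposed in \cite{NP} that the algebra with 4 or 16 generators describes $S^4$ or $S^8$, and the question of an algebra for $\CP^3$ was left open.

The adjoint construction has long been available in much greater generality. Berezin--Toeplitz quantisation gives matrix versions of any projective manifold and of vector bundles on it \cite{BMS,Hawkins,MM,AIK}. However, it takes the manifold and the connection as input, and does not produce the matrices as solutions of a closed equation. Polynomial equations are known for particular families, such as Riemann surfaces \cite{ABHHS} and toric del Pezzo surfaces \cite{FO}, with relations that depend on the geometry. For noncompact $\mathbb C^n$, Nekrasov conjectured that solutions of an infinite-dimensional quadratic operator equation approach Hermitian Yang--Mills connections (see \cite{BK}). Related operator equations on homogeneous spaces were studied in \cite{Andersson}.

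In this work we show that the GRVV algebra is a single, finite-dimensional equation that covers all projective manifolds. Let $X\subset\CP^{n-1}$ be smooth and let $E$ be a stable bundle on it. Our main result, Theorem~\ref{main}, has two parts. First, multiplication by the homogeneous coordinates, acting on sections of $E$ of large degree $p$, can be brought by a change of basis to an exact solution of the algebra, in an essentially unique way. Second, this solution is a Toeplitz operator to all orders in $1/p$, and the connection that it determines is Hermitian Yang--Mills. The equivalence of \cite{NP} corresponds to $X=\CP^1$. Theorem~\ref{spectrum} then extends the gauge field sector of the fluctuation analysis to all these vacua, including the reducible ones.

Several ingredients come from elsewhere. The equations that we solve are King's equations for the Kronecker quiver \cite{King}. \'Alvarez-C\'onsul and King \cite{ACK} attached representations of such quivers to sheaves, using two widely separated degrees, in order to construct moduli spaces. Our strategy combines a formal solution, a spectral gap and a gradient flow. It is the one used by Donaldson \cite{Donaldson} and Wang \cite{Wang} for balanced metrics, whose defining equations involve integration over $X$. Spectral convergence for the Hessians of those problems was proved in \cite{Fine,KMS}, and matrix Laplacians on bundles were compared with continuum ones in \cite{AIK}. We derive the estimate needed here directly.

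The paper is arranged as follows. Section~\ref{review} recalls the algebra and the Toeplitz calculus. Section~\ref{equiv} proves the equivalence. Section~\ref{killing} treats even spheres and Killing spinors, and Section~\ref{fluct} the fluctuations. Section~\ref{disc} discusses the scope of the results, and the Appendix contains two local estimates.

\section{Review of the bifundamental and adjoint constructions}\label{review}

\subsection{The GRVV algebra with $n$ generators}

Let $G^\alpha:V^-\to V^+$, $\alpha=1,\dots,n$, be $N\times\bar N$ matrices. With repeated indices summed, define
\be
{J^\alpha}_\beta=G^\alpha G^\dagger_\beta\;,\qquad J=G^\alpha G^\dagger_\alpha\;,\qquad \bar J=G^\dagger_\alpha G^\alpha\;.
\ee
The GRVV algebra is
\be\label{GRVV}
-G^\alpha=G^\beta G^\dagger_\beta G^\alpha-G^\alpha G^\dagger_\beta G^\beta\;,\qquad\text{that is}\qquad (J+1)G^\alpha=G^\alpha\bar J\;.
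\ee
It is the vacuum equation of the $\mathcal N=2$ Chern--Simons theory \cite{GY} with gauge group $\mathrm U(N)_k\times\mathrm U(\bar N)_{-k}$ and $n$ bifundamental chiral multiplets $C^\alpha$ of real mass $\mu$. The scalar potential of this theory is
\be
\sum_\alpha\Big\|\mu C^\alpha+\frac{2\pi}{k}\big(C^\beta C^\dagger_\beta C^\alpha-C^\alpha C^\dagger_\beta C^\beta\big)\Big\|_2^2\;,
\ee
and it vanishes on $C^\alpha=fG^\alpha$ with $f^2=k\mu/2\pi$. For $n=2$ it is the mass-deformed ABJM potential with two of the four scalars set to zero. Throughout, $\|\cdot\|_2$ is the Hilbert--Schmidt or $L^2$ norm. For operators, $\|\cdot\|$ and the symbol $O(p^{-j})$ refer to the operator norm.

By (\ref{GRVV}), $G^\alpha$ maps the eigenspace $\bar J=\lambda+1$ into the eigenspace $J=\lambda$. Every solution is therefore an orthogonal sum of blocks on which $J$ and $\bar J$ are constant. On one block, taking traces gives $\lambda N=(\lambda+1)\bar N$. Writing $G^\alpha=\sqrt{\lambda+1}\,Y^\alpha$, we get
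\be\label{King}
Y^\dagger_\alpha Y^\alpha=1\;,\qquad Y^\alpha Y^\dagger_\alpha=\tau\equiv\frac{\bar N}{N}\;,\qquad \lambda+1=\frac1{1-\tau}\;.
\ee
Conversely, any solution of (\ref{King}) with $N>\bar N$ gives a solution of (\ref{GRVV}).

\subsection{Toeplitz operators}

Let $X\subset\CP^{n-1}$ be a compact connected complex submanifold of dimension $d\geq1$. The homogeneous coordinates $z^\alpha$ are sections of $L=\mathcal O(1)|_X$, whose metric we fix by $z^\alpha\bar z_\alpha=1$. The curvature of $L$ is the induced Fubini--Study metric $g_{a\bar b}$. We integrate with $\omega^d/d!$, where $\omega=\frac{i}{2\pi}g_{a\bar b}\,dw^a\wedge d\bar w^b$.

After a $\mathrm U(n)$ rotation, $X$ is near any given point a graph $[1:w:O(|w|^2)]$. From this one reads off $\nabla_az^\alpha\nabla_{\bar b}\bar z_\alpha=g_{a\bar b}$ and $\bar z_\alpha\nabla_az^\alpha=0$. The functions ${x^\alpha}_\beta=z^\alpha\bar z_\beta$ then obey
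\be\label{xid}
{x^\alpha}_\beta{x^\beta}_\alpha=1\;,\qquad \partial_a{x^\alpha}_\beta\,\partial_{\bar b}{x^\beta}_\alpha=g_{a\bar b}\;,\qquad \partial_a{x^\alpha}_\beta\,\partial_b{x^\beta}_\alpha=0\;.
\ee

Let $E$ be a holomorphic bundle of rank $r$ with a Hermitian metric $h$ and its Chern connection. We write $K=g^{a\bar b}[\nabla_a,\nabla_{\bar b}]\in\End E$ for the mean curvature and $\cR=-g^{a\bar b}\partial_a\partial_{\bar b}\log\det g$ for the scalar curvature of $X$. Give $\cH_p=H^0(X,E\otimes L^p)$ its $L^2$ product. The Toeplitz operator $T(\phi)$ of a smooth section $\phi$ of $\End E$ is multiplication by $\phi$ followed by projection to $\cH_p$. Let $\ev_y$ be evaluation at $y\in X$, so that $\int\ev_y^\dagger\ev_y=1$, and put $\rho_p(y)=\ev_y\ev_y^\dagger$.

We use the following results of Ma and Marinescu (\cite{MM}, Theorems 0.1 and 0.3 and the norm formula following them), in our normalisation:
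\begin{gather}
T(\phi)T(\chi)=T(\phi\chi)-\frac1p\,T\big(g^{a\bar b}\nabla_a\phi\,\nabla_{\bar b}\chi\big)+\dots\;,\qquad \|T(\phi)\|\to\sup_X\|\phi\|\;,\label{product}\\
\rho_p=p^d\Big(1+\frac{b_1}{p}+\frac{b_2}{p^2}+\dots\Big)\;,\quad b_1=K+\tfrac12\cR\;,\qquad \ev_yT(\phi)\,\ev_y^\dagger=p^d\big(\phi(y)+O(p^{-1})\big)\;.\label{bergman}
\end{gather}
Both expansions hold to all orders. The first holds in operator norm, with bidifferential operators as coefficients, and the second holds uniformly on $X$. They imply $\|T(\phi)\|_2^2=p^d(\|\phi\|_2^2+O(p^{-1}))$.

We call a sequence of operators a \emph{Toeplitz family} if it has an expansion $\sum_jp^{-j}T(\phi_j)$ to all orders. Its symbol $\sum_jp^{-j}\phi_j$ is unique, and symbols multiply by the star product (\ref{product}). Inverses of families with invertible leading symbol are Toeplitz families. So are square roots of positive families with leading symbol 1, by the binomial series.

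Applying all this to $E\oplus(E\otimes L)$ includes operators from $\cH_p$ to $\cH_{p+1}$. The basic example is multiplication by a coordinate,
\be
Z^\alpha=T(z^\alpha):\ V^-=\cH_p\longrightarrow V^+=\cH_{p+1}\;.
\ee

\subsection{Stable bundles}

Stability will mean slope stability with respect to $L$. Every line bundle is stable. The holomorphic endomorphisms of a stable bundle are scalars, and the Donaldson--Uhlenbeck--Yau theorem \cite{DUY} gives it a Hermitian Yang--Mills metric, meaning one with constant scalar $K$. We multiply this metric by $e^\psi$, where $-g^{a\bar b}\partial_a\partial_{\bar b}\psi+\frac12\cR$ is constant. The result $h_0$ satisfies
\be\label{HYM}
K+\tfrac12\cR=\theta
\ee
for a constant $\theta$. The function $\psi$ does not depend on the bundle. Hence for stable bundles $E_i$, the connection on $\Hom(E_j,E_i)$ is exactly the Hermitian Yang--Mills one. On this bundle the Kodaira and Bochner Laplacians are
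\be\label{laplacians}
\Box=-g^{a\bar b}\nabla_a\nabla_{\bar b}\;,\qquad \cL=-\tfrac12g^{a\bar b}\{\nabla_a,\nabla_{\bar b}\}=\Box+\tfrac12(\theta_i-\theta_j)\;.
\ee
For functions on $\CP^1$ the eigenvalues of $\cL$ are $l(l+1)$.

\section{Equivalence of the constructions on a projective manifold}\label{equiv}

\begin{theorem}\label{main}
Let $E$ be a stable bundle on $X\subset\CP^{n-1}$, with the metric (\ref{HYM}).

(a) For all large $p$, the GRVV algebra has a solution of the form $G^\alpha=SZ^\alpha\bar S^{-1}$, with $S$ and $\bar S$ invertible. It is irreducible, and it is the only solution of this form up to $\mathrm U(N)\times\mathrm U(\bar N)$ gauge transformations.

(b) For every $M\geq 2$ there are smooth sections $\gamma_j^\alpha$ of $\End E\otimes L$, independent of $p$, and a gauge in which
\be\label{expansion}
\frac{G^\alpha}{\sqrt{\lambda+1}}=T(z^\alpha)+\sum_{j=2}^M\frac{T(\gamma^\alpha_j)}{p^j}+O(p^{-M-1})\;.
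\ee
\end{theorem}

We first solve (\ref{King}) up to an arbitrarily high power of $1/p$. We then show that the linearised equation has a gap of order $p^{-2}$, and use it to remove the remaining error.

\subsection{GRVV algebra $\rightarrow$ Hermitian Yang--Mills equation}

For the moment let $h$ be any metric on $E$. Since $z^\alpha\bar z_\alpha=1$, we have the exact identities
\be\label{exact}
Z^\dagger_\alpha Z^\alpha=1\;,\qquad Z^\dagger_\alpha T(\phi)Z^\alpha=T(\phi)\;.
\ee
The first equation of (\ref{King}) is thus automatic. The second concerns $B=Z^\alpha Z^\dagger_\alpha$. By (\ref{product}),
\[
B=1-\frac dp+\frac{T(c)}{p^2}+O(p^{-3})
\]
for some section $c$ of $\End E$.

To find $c$, note that $\ev_yZ^\alpha=z^\alpha(y)\,\ev_y$, so that $\ev_yB\,\ev_y^\dagger=\rho_p(y)$. Therefore
\be
\rho_p=\Big(1-\frac dp\Big)\rho_{p+1}+p^{d-2}c+O(p^{d-3})\;.
\ee
We insert (\ref{bergman}) and compare the coefficients of $p^{d-2}$. The term $b_2$ cancels and leaves $c=b_1+\frac12d(d+1)$, that is
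\be\label{B}
B=1-\frac dp+\frac1{p^2}\,T\Big(K+\tfrac12\cR+\tfrac12d(d+1)\Big)+O(p^{-3})\;.
\ee
So the GRVV algebra holds at order $p^{-2}$ precisely when $h$ obeys (\ref{HYM}). In that case, taking the trace with $\Tr B=\bar N$ gives $\tau$, and hence
\be\label{lambda}
\lambda=\frac pd-\frac{d-1}{2d}+\frac{\theta}{d^2}+O(p^{-1})\;.
\ee
In particular $N>\bar N$ for large $p$. These dimensions are polynomials in $p$, so $\lambda$ has an expansion to all orders.

\subsection{Solution to all orders}

From now on adjoints and Toeplitz operators refer to $h_0$. The metric $h=h_0e^u$, with $u$ Hermitian, has $L^2$ product $\langle\cdot\,,T(e^u)\,\cdot\rangle$. Its operator $B$ is therefore
\be
B(u)=Z^\alpha\,T(e^u)^{-1}Z^\dagger_\alpha\,T(e^u)\;.
\ee
This is a Toeplitz family. Its symbol is $\sum_ip^{-i}\beta_i(u)$, where each $\beta_i$ is a smooth differential expression in $u$ determined by the star product.

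The Toeplitz operators of $h$ are $T(e^u)^{-1}T(e^u\phi)=T(\phi)+O(p^{-1})$. Applying (\ref{B}) to $h$ then gives
\be
\beta_0=1\;,\qquad\beta_1=-d\;,\qquad \beta_2(u)=\theta+\tfrac12d(d+1)-g^{a\bar b}\nabla_{\bar b}\big(e^{-u}\nabla_ae^u\big)\;.
\ee
The linearisation of $\beta_2$ at $u=0$ is $\cL$.

Now take $u=\sum_{j=1}^{M'}p^{-j}u_j$. Then $T(e^u)$ is still a Toeplitz family, and the symbol of $B(u)$ follows by Taylor expanding the $\beta_i$. Since $\beta_0$ and $\beta_1$ do not depend on $u$, adding the term $p^{-j}u_j$ changes the symbol by
\[
p^{-j-2}\cL u_j+O(p^{-j-3})\;.
\]

Suppose that $u_1,\dots,u_{j-1}$ have been chosen so that the symbol equals a real constant plus $p^{-j-2}\phi+O(p^{-j-3})$. This holds for $j=1$. The operator $T(e^u)B(u)$ is Hermitian, so $\phi$ is Hermitian. On $\End E$ we have $\cL=\Box$, whose kernel consists of the scalars, and $\cL$ commutes with taking adjoints. Hence there is a Hermitian $u_j$ for which $\phi+\cL u_j$ is a constant. This completes the induction.

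After $M'$ steps $B(u)$ is a constant up to $O(p^{-M'-3})$, and $\Tr B(u)=\bar N$ identifies the constant as $\tau$. Let $S_0$ and $\bar S_0$ be $T(e^u)^{1/2}$ on $V^+$ and $V^-$ respectively, and put $Y_0^\alpha=S_0Z^\alpha\bar S_0^{-1}$. Using (\ref{exact}),
\be\label{approx}
Y_{0\alpha}^\dagger Y_0^\alpha=1\;,\qquad Y_0^\alpha Y_{0\alpha}^\dagger=S_0B(u)S_0^{-1}=\tau+O(p^{-M'-3})\;.
\ee
Both $S_0$ and $\bar S_0$ equal $1+\frac1{2p}T(u_1)+O(p^{-2})$, and $T(u_1)Z^\alpha-Z^\alpha T(u_1)=O(p^{-1})$. So $Y_0^\alpha$ is a Toeplitz family equal to $Z^\alpha+O(p^{-2})$.

\subsection{The spectral gap}

For $\eta\in\End V^+$ and $\bar\eta\in\End V^-$, which are independent matrices, define
\be
Q_Y(\eta,\bar\eta)=\sum_\alpha\|\eta Y^\alpha-Y^\alpha\bar\eta\|_2^2\;.
\ee
Minimising over $\bar\eta$ leaves a Hermitian form in $\eta$. Call its eigenvalues $\nu_0(Y)\leq\nu_1(Y)\leq\dots$.

\begin{lemma}\label{gap}
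Let $E$ be any Hermitian holomorphic bundle, and let $\kappa_0\leq\kappa_1\leq\dots$ be the eigenvalues of $\Box$ on $\End E$. Then $\liminf_{p\to\infty}p^2\nu_l(Z)\geq\kappa_l$ for each $l$. If $E=\bigoplus_iE_i$, the same holds separately in each block $\Hom(E_j,E_i)$.
\end{lemma}

\begin{proof}
Fix $y\in X$ and rotate the coordinates so that $z^2,\dots,z^n$ vanish at $y$. This leaves $Q_Z$ and $B$ unchanged. The Appendix shows that every $s\in\cH_p$ with $s(y)=0$ obeys
\be\label{local}
\|Z^1s\|_2^2\leq\Big(1-\frac{d+1-o(1)}{p}\Big)\|s\|_2^2\;,\qquad |\nabla s(y)|^2\leq(1+o(1))\,p^{d+1}\|s\|_2^2\;,
\ee
uniformly in $y$ and $s$.

These sections form a subspace of codimension $r$. By min-max, $Z_1^\dagger Z^1$ has at most $r$ eigenvalues above $1-(d+1-o(1))/p$, and the same is true of $Z^1Z_1^\dagger$. By (\ref{B}), the operator $\sum_{\alpha\geq2}Z^\alpha Z^\dagger_\alpha=B-Z^1Z^\dagger_1$ then has at most $r$ eigenvalues below $(1-o(1))/p$. It annihilates the $r$-dimensional range of $\ev_y^\dagger$. Let $\pi_y=\ev_y^\dagger\rho_{p+1}^{-1}\ev_y$ be the projector on that range. We conclude that
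\be\label{oscillator}
\sum_{\alpha\geq2}Z^\alpha Z^\dagger_\alpha\geq\frac{1-o(1)}{p}\,(1-\pi_y)\;.
\ee

Next decompose
\be\label{decomp}
\ev_y\,\eta=\sigma(y)\,\ev_y+W_y\;,\qquad \sigma(y)=\ev_y\,\eta\,\ev_y^\dagger\,\rho_{p+1}^{-1}\;,\qquad W_y=\ev_y\,\eta\,(1-\pi_y)\;.
\ee
Here $\sigma$ is a smooth section of $\End E$, linear in $\eta$. For $\alpha\geq2$ we have $\ev_yZ^\alpha=0$, so (\ref{oscillator}) gives
\be
\sum_\alpha\|\ev_y(\eta Z^\alpha-Z^\alpha\bar\eta)\|_2^2\geq\sum_{\alpha\geq2}\|\ev_y\,\eta Z^\alpha\|_2^2\geq\frac{1-o(1)}{p}\|W_y\|_2^2\;.
\ee
Integrating over $y$, we get $\int\|W_y\|_2^2\leq(1+o(1))\,p\,Q_Z(\eta,\bar\eta)$. The two terms in (\ref{decomp}) are orthogonal, and so
\be\label{est1}
\|\eta\|_2^2\leq(1+o(1))\big(p^d\|\sigma\|_2^2+p\,Q_Z(\eta,\bar\eta)\big)\;.
\ee

Since $\ev_y$ is holomorphic in $y$, (\ref{decomp}) gives $(\bar\partial\sigma)\,\ev=-\bar\partial W$. Differentiating $W\ev^\dagger=0$ gives $(\bar\partial W)\,\ev^\dagger=-W(\nabla\ev)^\dagger$. Hence
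\be
(\bar\partial\sigma)\,\rho_{p+1}=W\big(\nabla\ev\,(1-\pi)\big)^\dagger\;.
\ee
The second inequality in (\ref{local}) bounds the squared norm of the last factor by $(1+o(1))p^{d+1}$. Therefore
\be\label{est2}
p^d\|\bar\partial\sigma\|_2^2\leq(1+o(1))\,p\int\|W_y\|_2^2\leq(1+o(1))\,p^2Q_Z(\eta,\bar\eta)\;.
\ee

Finally, consider a subsequence on which $p^2\nu_l$ is bounded. Take $\eta$ in the span of the first $l+1$ eigenvectors, with the minimising $\bar\eta$. Then (\ref{est1}) gives $p^d\|\sigma\|_2^2\geq(1-o(1))\|\eta\|_2^2$, so the sections $\sigma$ fill a space of dimension $l+1$. On it (\ref{est2}) gives $\|\bar\partial\sigma\|_2^2\leq(1+o(1))p^2\nu_l\|\sigma\|_2^2$. The min-max principle for $\Box$ proves the claim. The map $\eta\mapsto\sigma$ preserves blocks, which gives the last statement.
\end{proof}

This bound survives a bounded change of basis. If $Y=SZ\bar S^{-1}$, then
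\be\label{robust}
\eta Y^\alpha-Y^\alpha\bar\eta=S\,(\eta'Z^\alpha-Z^\alpha\bar\eta')\,\bar S^{-1}\;,\qquad \eta'=S^{-1}\eta S\;,\quad\bar\eta'=\bar S^{-1}\bar\eta\bar S\;.
\ee
In particular $\nu_l(Y)=(1+o(1))\,\nu_l(Z)$ whenever $S$ and $\bar S$ are $1+o(1)$ in norm.

For stable $E$ we have $\kappa_1>0$, and $\eta=1$ is a zero mode. So there is a number $t$ with $\|\eta-t\|_2^2\leq Cp^2Q_Z(\eta,\bar\eta)$. The identity
\[
\bar\eta-t=Z^\dagger_\alpha(\eta-t)Z^\alpha-Z^\dagger_\alpha(\eta Z^\alpha-Z^\alpha\bar\eta)
\]
gives a bound of the same form for $\bar\eta-t$. Using (\ref{robust}), there is $c_0>0$ such that for large $p$
\be\label{pairgap}
Q_Y(\eta,\bar\eta)\geq\frac{c_0}{p^2}\,\min_{t\in\mathbb C}\big(\|\eta-t\|_2^2+\|\bar\eta-t\|_2^2\big)\qquad\text{if}\quad\|S^{\pm1}\|,\ \|\bar S^{\pm1}\|\leq2\;.
\ee

\subsection{Hermitian Yang--Mills equation $\rightarrow$ GRVV algebra}

We can now prove Theorem~\ref{main}. Fix $M'\geq M+d/2$. For $Y=SZ\bar S^{-1}$ define the errors
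\be
e=Y^\alpha Y^\dagger_\alpha-\tau\;,\qquad\bar e=Y^\dagger_\alpha Y^\alpha-1\;,\qquad\mathcal E=\|e\|_2^2+\|\bar e\|_2^2\;.
\ee
Starting from $(S_0,\bar S_0)$, evolve by $\dot S=-eS$ and $\dot{\bar S}=\bar e\bar S$. Then $\dot Y^\alpha=-(eY^\alpha+Y^\alpha\bar e)$, and
\be
\dot{\mathcal E}=-4\,Q_Y(e,-\bar e)\;.
\ee
Since $\Tr e=\Tr\bar e$, the pair $(e,-\bar e)$ is orthogonal to $(1,1)$. As long as the norm condition in (\ref{pairgap}) holds, it follows that $\dot{\mathcal E}\leq-4c_0p^{-2}\mathcal E$.

By (\ref{approx}) and $N=O(p^d)$, the initial value of $\sqrt{\mathcal E}$ is $O(p^{d/2-M'-3})$. The total displacement of $S$ and $\bar S$ is therefore at most
\be
2\int\sqrt{\mathcal E}\;dt=O(p^{d/2-M'-1})=O(p^{-M-1})\;.
\ee
They start at $1+O(p^{-1})$, so for large $p$ the norm condition never fails. The flow thus exists for all time and converges to an exact solution $Y$ of (\ref{King}), with
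\be\label{close}
Y^\alpha=Y_0^\alpha+O(p^{-M-1})\;,\qquad S,\ \bar S=1+O(p^{-1})\;.
\ee
This proves existence and (\ref{expansion}).

By (\ref{pairgap}) and (\ref{robust}), the only zero modes of $Q$ are multiples of $(1,1)$, for every choice of invertible $S,\bar S$. The projectors on a summand would be another zero mode, so the solution is irreducible.

For uniqueness, let $G'$ be a second solution of the stated form. By (\ref{GRVV}), the pair $(J'+1,\bar J')$ is a zero mode of $Q_{G'}$ and hence a scalar. So $G'$ also gives a solution $Y'$ of (\ref{King}). By polar decomposition, $Y'$ is gauge equivalent to $Y_1$, where $Y_t=e^{t\eta}Ye^{-t\bar\eta}$ with $\eta$ and $\bar\eta$ Hermitian. The function $\sum_\alpha\|Y_t^\alpha\|_2^2$ has the same derivative $2\tau\Tr\eta-2\Tr\bar\eta$ at $t=0$ and $t=1$. Its second derivative is $4Q_{Y_t}(\eta,\bar\eta)\geq0$, which must therefore vanish. Hence $Y_1=Y$. In particular the solutions built from different $M'$ are gauge equivalent. \hfill$\square$

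\subsection{The adjoint matrices}

From (\ref{expansion}) and (\ref{product}), the two kinds of bilinear quantise the same functions:
\be\label{bilinears}
\frac1\lambda\,G^\alpha G^\dagger_\beta=T({x^\alpha}_\beta)+O(p^{-1})\;,\qquad \frac1\lambda\,G^\dagger_\beta G^\alpha=T({x^\alpha}_\beta)+O(p^{-1})\;.
\ee
This is the fuzzy Hopf map $S^{2n-1}\to\CP^{n-1}$, restricted to $X$. The norm of any polynomial in ${J^\alpha}_\beta/\lambda$ tends to the supremum of that polynomial on $X$. So $X$ can be recovered from gauge invariant data.

The connection appears in the commutators. Consider a direct sum of these solutions for stable bundles $E_i$ on $X$, all with the same $p$ and with repetitions allowed. Since (\ref{expansion}) has no term of order $p^{-1}$, on the $i$-th block
\be
{J^\alpha}_\beta=(\lambda_i+1)\Big[T({x^\alpha}_\beta)-\frac1p\,T\big(g^{a\bar b}\nabla_az^\alpha\nabla_{\bar b}\bar z_\beta\big)+O(p^{-2})\Big]\;.
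\ee
Both displayed symbols are scalar functions, the same on every block. For a section $\phi$ of $\Hom(E_j,E_i)$, equations (\ref{product}) and (\ref{lambda}) then give
\be\label{commutator}
[{J^\alpha}_\beta,T(\phi)]=T({\mathcal D^\alpha}_\beta\phi)+O(p^{-1})\;,
\ee
where
\be\label{D}
{\mathcal D^\alpha}_\beta\phi=\frac1d\,g^{a\bar b}\big(\partial_{\bar b}{x^\alpha}_\beta\nabla_a\phi-\partial_a{x^\alpha}_\beta\nabla_{\bar b}\phi\big)+2q\,{x^\alpha}_\beta\,\phi\;,\qquad q=\frac{\theta_i-\theta_j}{2d^2}\;.
\ee
For $i=j$ this is the Poisson bracket of $X$, made covariant by the Hermitian Yang--Mills connection. It generalises the action of $[J_i,\cdot\,]$ by Killing vectors on $S^2$.

\section{Even spheres and fuzzy Killing spinors}\label{killing}

Theorem~\ref{main} shows that the algebra with 4 generators does not by itself describe $S^4$. It has solutions for $\CP^3$, for every smooth quartic K3 surface, and for every compact Riemann surface, since these all embed in $\CP^3$. The spheres sought in \cite{NP} correspond to particular homogeneous choices of $X$, for which the solution is elementary.

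Let $\Gamma_A$ be the gamma matrices of $\mathrm{Spin}(2m+1)$, of size $n=2^m$. Let $X_m\subset\CP^{n-1}$ be the orbit of the highest weight line, which consists of the pure spinors $[\zeta]$. It is the space $\mathrm{SO}(2m+1)/\mathrm U(m)=\mathrm{SO}(2m+2)/\mathrm U(m+1)$ known to underlie fuzzy $S^{2m}$ \cite{HR}. One has $X_1=\CP^1$ and $X_2=\CP^3$.

Take $E$ trivial. By the Borel--Weil theorem each $\cH_p$ is irreducible, so Schur's lemma makes $B$ a scalar. Hence $G^\alpha=\sqrt{\lambda+1}\,Z^\alpha$ solves (\ref{GRVV}) for every $p\geq0$, without corrections. For $m=1$ these are the GRVV matrices, with $\lambda=N-1$.

The $\Gamma_A$ belong to $\mathfrak{so}(2m+2)$. They therefore act on the spaces $\cH_p$ as derivations $\Sigma_A$, with $\Sigma_Az^\alpha={(\Gamma_A)^\alpha}_\beta z^\beta$. Identify $\cH_{p+1}$ with the highest weight component of $\cH_1^{\otimes(p+1)}$. Then $\Sigma_A$ is the sum of the gamma matrices over the tensor factors, which is the standard fuzzy $S^{2m}$ \cite{CLT,Ramgoolam}.

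The map $s\mapsto\lambda^{-1/2}\sum_\alpha z^\alpha\otimes G^\dagger_\alpha s$ is an equivariant isometry, so up to a phase it is the inclusion of that component in $\cH_1\otimes\cH_p$. The component is symmetric, so each tensor factor contributes equally to $\Sigma_A$. Together with the Leibniz rule this gives
\be
{(\Gamma_A)^\beta}_\alpha\,G^\alpha G^\dagger_\beta=\frac{\lambda}{p+1}\,\Sigma_A\;,\qquad \Sigma_AG^\alpha-G^\alpha\Sigma_A={(\Gamma_A)^\alpha}_\beta\,G^\beta\;.
\ee
Thus every fuzzy even sphere is bilinear in a solution of the GRVV algebra. The cases $m=2$ and $m=4$ have the 4 and 16 generators anticipated in \cite{NP}.

To see the Killing spinors, put $x_A=\zeta^\dagger\Gamma_A\zeta$ for a unit pure spinor. The highest weight vector is an eigenvector of $\Gamma_{2m+1}$. By covariance, $x$ is a unit vector and $P_+\zeta=\zeta$, where $P_\pm=\frac12(1\pm x\cdot\Gamma)$. The images of $P_\pm$ are the chiral spinor bundles of $S^{2m}$, with connections $P_\pm dP_\pm$. A constant spinor $\epsilon$ obeys
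\[
\nabla_v(P_\pm\epsilon)=\pm\tfrac12(v\cdot\Gamma)P_\mp\epsilon\;.
\]
Hence $\chi=P_+\epsilon+iP_-\epsilon$ is a Killing spinor, $\nabla_v\chi=-\frac i2(v\cdot\Gamma)\chi$. Letting $\epsilon^\alpha$ run over a basis,
\be
z^\alpha=\langle\epsilon^\alpha,\zeta\rangle=\langle P_+\chi^\alpha,\zeta\rangle\;.
\ee
So $G^\alpha$ is the Toeplitz operator of a Weyl-projected Killing spinor, paired with $\zeta$. This symbol is a section of the nontrivial bundle $L$. That is why the phase in the corresponding identification of \cite{NP} could not be fixed over the whole sphere.

\section{Gauge field fluctuations on fuzzy $X$}\label{fluct}

\subsection{The Higgs mechanism at finite $N$}

Expand around any solution $C^\alpha=fG^\alpha$, in the gauge where the scalar fluctuation is orthogonal to the gauge orbit. The gauge fields then decouple from the scalars at quadratic order, and their action is
\be
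S_2=\int d^3x\Big[\frac k{4\pi}\epsilon^{\nu\rho\sigma}\big(\Tr A_\nu\partial_\rho A_\sigma-\Tr\bar A_\nu\partial_\rho\bar A_\sigma\big)-f^2\,\Tr(A_\nu G^\alpha-G^\alpha\bar A_\nu)^\dagger(A^\nu G^\alpha-G^\alpha\bar A^\nu)\Big]\;.
\ee
Define $(\mathsf DA)^\nu=\frac1{2\mu}\epsilon^{\nu\rho\sigma}\partial_\rho A_\sigma$ and $\Phi(\bar\eta)=G^\alpha\bar\eta\,G^\dagger_\alpha$. On the $(i,j)$ block, with $\Lambda=\frac12(\lambda_i+\lambda_j)$, the equations of motion are
\be\label{eom}
\mathsf DA=\Lambda A-\Phi\bar A\;,\qquad \mathsf D\bar A=\Phi^\dagger A-(\Lambda+1)\bar A\;.
\ee
We eliminate $\bar A$, as in the Higgs mechanism of \cite{MP}, by applying $\mathsf D+\Lambda+1$ to the first equation. This gives $(\mathsf D^2+\mathsf D-\Delta)A=0$, or
\be\label{MCS}
\partial_\rho F^{\rho\nu}+2\mu\,\epsilon^{\nu\rho\sigma}\partial_\rho A_\sigma-4\mu^2\Delta A^\nu=0\;,\qquad \Delta=\Lambda(\Lambda+1)-\Phi\Phi^\dagger\;.
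\ee
No large-$N$ limit has been taken. Since ${J^\beta}_\alpha{J^\alpha}_\beta=J(J+1)$ and ${J^\beta}_\alpha\,\eta\,{J^\alpha}_\beta=\Phi\Phi^\dagger\eta$, we can also write
\be\label{double}
\Delta=\tfrac12[{J^\beta}_\alpha,[{J^\alpha}_\beta,\cdot\,]]-\tfrac14[J,[J,\cdot\,]]\;.
\ee

The singular value decomposition of $\Phi$ splits (\ref{eom}) into $2\times2$ systems. Each eigenvalue $\delta<\Lambda(\Lambda+1)$ of $\Delta$ gives two modes with $\mathsf D=\mathsf m$, of mass $2\mu|\mathsf m|$, where
\be\label{masses}
\mathsf m(\mathsf m+1)=\delta\;.
\ee
The remaining modes lie in the kernels of $\Phi$ and $\Phi^\dagger$. They have $|\mathsf m|\geq\Lambda$ and become infinitely heavy as $p\to\infty$.

\subsection{The Kaluza--Klein tower}

\begin{theorem}\label{spectrum}
Take a finite direct sum of the solutions of Theorem~\ref{main} for stable bundles $E_i$ on $X$. Let $\delta_0(p)\leq\delta_1(p)\leq\dots$ be the eigenvalues of $\Delta$ on the $(i,j)$ block. Let $\delta_0\leq\delta_1\leq\dots$ be those of
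\be\label{limit}
\frac{\cL}{d^2}+q^2\;,\qquad q=\frac{\theta_i-\theta_j}{2d^2}\;,
\ee
on $\Hom(E_j,E_i)$. Then $\delta_l(p)=\delta_l+O(p^{-1})$ for every fixed $l$.
\end{theorem}

\begin{proof}
We first construct approximate eigenvectors. With $M=4$ in (\ref{expansion}), we may apply (\ref{commutator}) twice in (\ref{double}). This gives
\[
\Delta T(\phi)=T\big(\tfrac12{\mathcal D^\beta}_\alpha{\mathcal D^\alpha}_\beta\phi-q^2\phi\big)+O(p^{-1})\;.
\]
Hamiltonian vector fields are divergence free, so ${\mathcal D^\beta}_\alpha$ is the adjoint of ${\mathcal D^\alpha}_\beta$. By (\ref{xid}) and the derivative of its first identity,
\be
\frac12\sum_{\alpha,\beta}\|{\mathcal D^\alpha}_\beta\phi\|_2^2=\frac1{d^2}\langle\phi,\cL\phi\rangle+2q^2\|\phi\|_2^2\;.
\ee
Therefore $\Delta T(\phi)=T\big((\cL/d^2+q^2)\phi\big)+O(p^{-1})$.

Consider an eigenspace of (\ref{limit}) with eigenvalue $\delta$. For large $p$, $T$ is injective on it, and $\|(\Delta-\delta)\eta\|_2\leq Cp^{-1}\|\eta\|_2$ on its image. So $\Delta$ has at least as many eigenvalues within $C/p$ of $\delta$ as the multiplicity of $\delta$.

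It remains to exclude further low eigenvalues. On the $(i,j)$ block, (\ref{King}) gives
\be
\min_{\bar\eta}Q_Y(\eta,\bar\eta)=\tau_j\|\eta\|_2^2-\frac{\|\Phi^\dagger\eta\|_2^2}{(\lambda_i+1)(\lambda_j+1)}\;.
\ee
Put $\hat q=\frac12(\lambda_i-\lambda_j)$, which tends to $q$ by (\ref{lambda}). Then $\Lambda(\Lambda+1)=\lambda_j(\lambda_i+1)+\hat q(\hat q+1)$, and hence
\be
\delta_l(p)=(\lambda_i+1)(\lambda_j+1)\,\nu_l(Y)+\hat q(\hat q+1)\;.
\ee
Lemma~\ref{gap}, with (\ref{robust}) and (\ref{close}), now gives $\liminf\delta_l(p)\geq\kappa_l/d^2+q+q^2$. By (\ref{laplacians}) the right-hand side is $\delta_l$. So for large $p$, the eigenvalues found in the first step exhaust the spectrum in any bounded interval whose endpoints are not among the $\delta_l$.
\end{proof}

The operator $4\mu^2\cL/d^2$ is the covariant Laplacian of $X$ with metric $(d/\mu)^2g_{a\bar b}\,dw^ad\bar w^b$. Thus (\ref{MCS}) becomes the linearised equation for the $\mathbb R^{2,1}$ components of a gauge field on $\mathbb R^{2,1}\times X$, with a Chern--Simons term, in the Hermitian Yang--Mills background on $\bigoplus_iE_i$. The term $q^2$ is a Higgs mass for the off-diagonal fields, which comes from the different radii $\sqrt{\lambda_i}$ of the blocks. Taking $N_0$ copies of the trivial bundle gives a $\mathrm U(N_0)$ tower.

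As a check, for $X=\CP^1$ the sphere has radius $1/2\mu$, as in \cite{NP}. For a single block $\delta=l(l+1)$, so that $\mathsf m=l$ or $\mathsf m=-l-1$. The first and last terms of (\ref{MCS}) reproduce the equation for $A_\mu$ obtained from the bosonic action of \cite{NP} in the gauge $\partial^aA_a=0$. The Chern--Simons term, which is of the same order, does not appear in that action.

\section{Conclusions and discussion}\label{disc}

We have shown that the equivalence between bifundamental and adjoint fuzzy spheres is the simplest case of a general one. The same cubic equation has exact solutions for every projective manifold and every stable bundle on it. The solutions are Toeplitz operators to all orders, and the Hermitian Yang--Mills equation is the first nontrivial term in the expansion of the algebra. This can be viewed as a compact, finite-dimensional counterpart of Nekrasov's proposal. No symmetry of $X$ was used, either for the solutions or for their Kaluza--Klein spectrum.

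There are limits to these results. The proof assumes that $X$ is smooth and that $E$ is a slope-stable bundle, and it gives no explicit lower bound on $p$. For $n\geq3$ the parent theory has $\mathcal N=2$ supersymmetry and is not the ABJM model, so we do not claim an M2-brane interpretation.

We have also computed only the gauge field fluctuations. Supersymmetry places the massive ones in multiplets with scalars and fermions, but there are further fields. An irreducible solution lies in a moduli space of complex dimension $nN\bar N-N^2-\bar N^2+1$ \cite{King}. This vanishes for the GRVV matrices and grows like $(n-2)N^2$ for $n\geq3$. The corresponding massless chiral multiplets would have to be lifted before the full theory could become a brane action on $X$. It would be interesting to do this with a longer quiver, whose superpotential imposes the commutativity of the coordinates.

\appendix
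\section{Local estimates on $X$}

We prove (\ref{local}). In the coordinates used there, $X$ is near $y$ the graph $[1:w:O(|w|^2)]$. Uniformly in $y$, we have
\be
|z^1|^2=1-|w|^2+O(|w|^4)\;,\qquad\frac{\omega^d}{d!}=\big(1+O(|w|^2)\big)\frac{d^{2d}w}{\pi^d}\;.
\ee
Since $X$ is compact and embedded, $1-|z^1|^2\geq c\,\mathrm{dist}(y,\cdot)^2$ on all of $X$, with $c>0$ independent of $y$.

It suffices to consider an arbitrary sequence $p\to\infty$, with points $y_p$ and sections $s_p$ of unit norm vanishing at $y_p$. Choose local holomorphic frames of $E$, from a finite atlas, and make them orthonormal at $y_p$ by constant matrices. Write $s_p=\hat s_p(w)(z^1)^p$ and rescale,
\[
F_p(\xi)=p^{-d/2}\hat s_p(\xi/\sqrt p)\;.
\]
On each fixed ball, the integral of $|F_p|^2$ against $e^{-|\xi|^2}d^{2d}\xi/\pi^d$ is at most $1+o(1)$. By Montel's theorem a subsequence converges locally uniformly to an entire function $F$. It has $F(0)=0$, and its norm in this Gaussian measure is at most 1.

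Monomials are orthogonal in this measure, and the linear ones have norm 1. Hence along the subsequence
\be
p^{-d-1}|\nabla s_p(y_p)|^2=\sum_a|\partial_aF_p(0)|^2\longrightarrow\sum_a|\partial_aF(0)|^2\leq1\;,
\ee
which proves the second estimate.

For the first estimate, put
\[
I_p=p\,\big(1-\|Z^1s_p\|_2^2\big)=p\int(1-|z^1|^2)\,|s_p|^2\;.
\]
We may assume that $I_p$ is bounded. The integral of $|s_p|^2$ outside distance $R/\sqrt p$ from $y_p$ is then $O(R^{-2})$, uniformly in $p$, so $F$ has norm exactly 1. Multiplication by $|\xi|^2$ has diagonal matrix elements between monomials, and its expectation value in a monomial of degree $j$ is $d+j$. Since $F$ has no constant term, Fatou's lemma gives $\liminf I_p\geq d+1$, as required.

\end{document}
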